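\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, stmaryrd, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\gotha}{\mathfrak{a}}
\newcommand{\gothm}{\mathfrak{m}}
\newcommand{\gotho}{\mathfrak{o}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
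\newcommand{\del}{\partial}
\newcommand{\ps}[1]{\llbracket #1 \rrbracket}

\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Simultaneous good formal structures for flat meromorphic connections of prescribed generic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a single modification resolves the turning points of all formal flat meromorphic connections which have a given polar divisor and given exponential factors at the generic points of that divisor. In fact these generic factors determine the factors along all exceptional divisors at once, up to finitely many choices. An example of rank two shows that they do not determine them uniquely. The result holds in every dimension, and strengthens the theorems of Kedlaya and Mochizuki, in which the modification depends on the connection. The proof combines a uniform bound on Rees valuations with a maximum principle on a tree of discs.
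\end{abstract}

\section*{Introduction}

By the Hukuhara-Levelt-Turrittin theorem, a differential module over $\CC((z))$ has a finite list of exponential factors, which control the growth of its solutions. A flat meromorphic connection in several variables has such a list at the generic point of each component of its polar divisor. We call this collection of lists the \emph{generic type} of the connection. The generic description breaks down at the \emph{turning points}, and Sabbah \cite{sabbah} conjectured that on a surface these can be removed by blowing up. This was proved by Mochizuki \cite{M1} for algebraic connections and by Kedlaya \cite[Theorem~6.4.1]{K1} in general. Both authors went on to treat all dimensions \cite{M2, K2}, and Kedlaya made the resolution functorial \cite{K3}.

In these theorems the modification is built from the connection. We show here that it can be chosen in advance, knowing only the generic type.

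\subsection{Simultaneous resolution}

Let $X$ be a smooth variety in characteristic $0$, the spectrum of a ring of formal or convergent power series, or more generally a differential scheme (Definition~\ref{D:scheme}). Let $Z$ be any reduced divisor on $X$. Call two flat connections with poles along $Z$ \emph{equivalent} if they have the same exponential factors along every prime divisor on every modification of $X$. Our main result, Theorem~\ref{T:global}, is the following.

\begin{quote}
\emph{The flat connections with poles along $Z$ and a given generic type fall into finitely many equivalence classes. There is one modification of $X$ on which all of them have good formal structures everywhere.}
\end{quote}

No condition is placed on the regular parts, the monodromy or the Stokes data. The theorem extends to normal varieties (Corollary~\ref{C:normal}). It also gives a simultaneous form of Sabbah's conjecture for formal connections on arbitrary algebraic or analytic surfaces (Corollary~\ref{C:surface}).

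One might hope that there is only one equivalence class. This fails already for algebraic connections of rank $2$ on the plane with poles along a line (Example~\ref{exa:two}). The hypotheses are also tight. The theorem becomes false if a single coefficient of the generic type is left free, or if a regular singularity along one moving curve is allowed (Example~\ref{exa:sharp}).

\subsection{Boundedness and rigidity}

After preliminaries in \S\ref{sec:types}, the proof has two parts. The first (\S\ref{sec:bounded}) is numerical. For connections which are equivalent away from a point, we prove a uniform \L{}ojasiewicz inequality for the irregularity. From it we bound the number of point blowups needed to reach the Rees valuations of the irregularity divisor.

The second part (\S\ref{sec:surfaces}) shows that on a surface the centres of these blowups cannot move. Infinitely many classes would give, by an ultraproduct, a tree of discs and a system of exponential factors with a transcendental coefficient. We differentiate with respect to that coefficient, and show that the largest pole of the derivative propagates to the root of the tree, where the generic type forbids it. The argument starts at a leaf, from the fact that an irregular connection on the affine line has a slope at least $1$ at infinity. In \S\ref{sec:main} we combine the two parts by induction on the dimension.

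\subsection{Further remarks}

The closest earlier result is due to Mochizuki \cite[\S 1.2.5]{M3}, and answers a question of Esnault and Langer. On a smooth projective variety, the algebraic connections of bounded rank and pole order are resolved by the members of an algebraic \emph{family} of modifications. Earlier, Hu and Teyssier \cite{HT} had bounded the degrees of the turning loci of such connections. Those results require only a bound on the poles. Once the generic type is fixed, our theorem replaces the family by a single modification, and it needs neither projectivity nor convergence. It also shows that a generic type leads to only finitely many good systems of irregular values, which are the input for the moduli spaces of Stokes data of Porta and Teyssier \cite{PT}.

We use Kedlaya's resolution theorem for individual connections and do not reprove it. Our argument gives no explicit bound on the number of classes. For complex manifolds of dimension at least $3$, the statement proved here is local.

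\section{Exponential types}
\label{sec:types}

In this section we fix terminology and state the results which we take from \cite{K1, K2}. The letter $k$ always denotes an algebraically closed field of characteristic $0$.

\subsection{Setup}

\begin{defn} \label{D:scheme}
A \emph{differential scheme} is a regular, integral, separated, noetherian, excellent $\QQ$-scheme $X$ with a derivation $d: \calO_X \to \Omega_X$ into a locally free sheaf of finite rank, subject to three conditions: the image of $d$ generates $\Omega_X$; the sheaf of derivations $\Omega_X^\vee$ is closed under brackets; and $\gothm_p/\gothm_p^2 \to \Omega_X \otimes \kappa(p)$ is injective for all $p \in X$.

Any regular system of parameters at $p$ then extends to a list of functions whose differentials form a basis of $\Omega_{X,p}$, and the dual derivations commute. So $X$ is a nondegenerate differential scheme in the sense of \cite{K2}. Examples are smooth varieties in characteristic $0$, and the spectra of $k\ps{x_1,\dots,x_n}$ and $\CC\{x_1,\dots,x_n\}$ with $\Omega_X$ free on the $dx_i$. A regular integral separated scheme of finite type over $X$ is again a differential scheme: embed it locally in an affine space over $X$, and divide by the differentials of its equations.

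For $Z$ a reduced divisor on $X$, a \emph{connection on $(X,Z)$} is a vector bundle on $X \setminus Z$ with a flat connection relative to $\Omega_X$. We write $E(\phi)$ for the trivial line bundle with connection $d + d\phi$.
\end{defn}

\begin{defn}
A morphism $g: X' \to X$ of differential schemes is \emph{horizontal} if $dh \mapsto d(g^*h)$ defines a map $g^* \Omega_X \to \Omega_{X'}$. Connections pull back along such morphisms. Besides morphisms of finite type, we use two kinds.
\begin{enumerate}
\item[(a)] A \emph{substitution} is given by a map $k\ps{x_1,\dots,x_n} \to k'\ps{t_1,\dots,t_l}$, with $k \subseteq k'$, which replaces the $x_i$ by series without constant term.
\item[(b)] Let $x_1,\dots,x_n$ be regular parameters at $p \in X$. The joint kernel of the dual derivations $\del_1,\dots,\del_n$ is a coefficient field of $\widehat{\calO}_{X,p}$. Embedding it in its algebraic closure $k$, we get a flat horizontal morphism $\Spec k\ps{x_1,\dots,x_n} \to X$, called a \emph{chart} at $p$.
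\end{enumerate}
\end{defn}

\begin{defn}
A \emph{model} of $X$ is a regular integral scheme $Y$ with a projective birational morphism to $X$. We write $Z_Y$ for the reduced inverse image of $Z$. By a \emph{valuation} on $X$ we always mean $\ord_E$ for a prime divisor $E$ on some model.

We identify a divisor $L$ on a model with the function $v \mapsto L(v)$ giving its multiplicities, and hence with its pullbacks to higher models. The \emph{trace} on $Y$ of a function $L$ on valuations is $L_Y = \sum_{E \subset Y} L(\ord_E) E$. We say that $L$ is \emph{Cartier on $Y$} if $L = L_Y$.
\end{defn}

\subsection{Types and irregularity}

\begin{defn}
Let $M$ be a connection of rank $r$ on $(X,Z)$ and $v$ a valuation. Let $\overline{K}_v$ be an algebraic closure of the $v$-adic completion $K_v$ of the function field, with valuation ring $\overline{\gotho}_v$. Put $\rho_v(\phi) = \max\{0,-v(\phi)\}$. By \cite[Theorem~2.3.3]{K1}, over a finite extension of $K_v$ we have $M \cong \bigoplus E(\phi) \otimes \calR_\phi$ with each $\calR_\phi$ regular. Counting each $\phi$ with the rank of $\calR_\phi$, we get a Galois-stable multiset
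\[
\Phi_v(M) = \{\phi_1,\dots,\phi_r\} \subset \overline{K}_v/\overline{\gotho}_v,
\]
the \emph{type} of $M$ at $v$. The \emph{irregularity} is the integer $\irr_v(M) = \sum_i \rho_v(\phi_i)$. We write $\Irr(M)$ for the function $v \mapsto \irr_v(M)$, and put
\[
W_M = \Irr(\End M).
\]
Two connections \emph{agree at $v$} if they have the same type at $v$. They have the same \emph{generic type} if they have the same rank and agree at the components of $Z$. They are \emph{equivalent over} an open set $U \subseteq X$ if they agree at all valuations whose centres meet $U$, and \emph{equivalent} if this holds for $U = X$.
\end{defn}

\begin{remark} \label{R:functorial}
Let $g: X' \to X$ be dominant and horizontal, and let $v'$ be a valuation on $X'$ which restricts to a positive multiple of a valuation $v$ on $X$. A regular module has a lattice with logarithmic poles \cite[Proposition~2.2.8]{K1}, and this property is preserved by pullback. So $\Phi_{v'}(g^*M)$ is the image of $\Phi_v(M)$. In particular, $M$ and $N$ agree at $v$ if and only if their pullbacks agree at $v'$.

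If $g$ is a chart at $p$, then flatness has two consequences. The generic points of $g^{-1}(Z)$ lie over generic points of $Z$, so equality of generic types is preserved. Moreover, every valuation whose centre contains $p$ extends to a valuation on the chart.
\end{remark}

Agreement can be detected numerically.

\begin{lemma} \label{L:G}
For $M,N$ of the same rank, put
\[
G(M,N) = 2\Irr(\Hom(M,N)) - W_M - W_N.
\]
Then $G(M,N)(v) \geq 0$, with equality if and only if $M$ and $N$ agree at $v$.
\end{lemma}
\begin{proof}
For $t > 0$, partition $\overline{K}_v/\overline{\gotho}_v$ into balls $B$ by the relation $\rho_v(\phi-\psi) \leq t$. Let $m_B$ and $n_B$ count the elements of $\Phi_v(M)$ and $\Phi_v(N)$ in $B$. Then $\irr_v(\Hom(M,N)) = \int_0^\infty (r^2 - \sum_B m_B n_B)\,dt$, and similarly for the other two terms. Hence $G(M,N)(v) = \int_0^\infty \sum_B (m_B-n_B)^2\,dt$.
\end{proof}

\subsection{Good formal structures}

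\begin{defn}
A connection $M$ of rank $r$ over $k\ps{x_1,\dots,x_n}[1/x_1\cdots x_m]$ is \emph{good} if, after adjoining $x_1^{1/e},\dots,x_m^{1/e}$ for some $e$, it has a decomposition $\bigoplus E(\phi) \otimes \calR_\phi$ with the following properties. Each $\calR_\phi$ has a free lattice with logarithmic poles. Each $\phi$, and each difference of two of them, is either a power series or a unit times a monomial with nonpositive exponents.

The $\phi$, counted with multiplicity, are the \emph{factors} of $M$. They are determined modulo power series, and they give the type of $M$ at every valuation; so $\Irr(M)$ equals its trace. The Galois group permutes their polar parts, so they can be written with $e = r!$.

We say that a connection is \emph{good on} a model $Y$ if $Z_Y$ has simple normal crossings and the connection has a good formal structure at each point of $Y$, in the sense of \cite{K2}. It is then good on each chart of $Y$.
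\end{defn}

\begin{theorem}[{\cite[Theorems~3.2.2 and~4.4.2]{K1}}] \label{T:criterion}
Let $M$ be a connection over the ring $k\ps{x_1,\dots,x_n}[1/x_1\cdots x_m]$. On monomial valuations, $\Irr(M)$ is given by a function of the weights in $[0,\infty)^n$ which is a maximum of finitely many linear functions. The connection $M$ is good if and only if this function is linear for both $M$ and $\End M$.
\end{theorem}

\begin{theorem}[{\cite{K2}; see also the introduction of \cite{K3}}] \label{T:kedlaya}
Every connection $M$ on $(X,Z)$ is good on some model. If $Z_Y$ has simple normal crossings, then $M$ is good on $Y$ if and only if $\Irr(M)$ and $W_M$ are Cartier on $Y$.
\end{theorem}

By the second assertion and resolution of singularities, the model can be chosen to dominate any given modification.

\subsection{Arcs and positivity}

\begin{hypothesis} \label{H:local}
From here to the end of \S\ref{sec:bounded}, unless otherwise stated, let $X = \Spec k\ps{x_1,\dots,x_n}$ with $n \geq 2$ and maximal ideal $\gothm$. Let $Z$ be defined by a nonzero element $f \in \gothm$.
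\end{hypothesis}

The closed points of a model $Y$ are the $k$-points of its closed fibre. An \emph{arc} on $Y$ is a $k$-morphism $\gamma: \Spec k\ps{t} \to Y$ which is centred at a closed point and does not factor through $Z_Y$. After replacing $t$ by a power, an arc lifts to any higher model.

\begin{lemma} \label{L:arcs}
\begin{enumerate}
\item[(a)] If $\Irr(M)$ is Cartier on $Y$ near the centre of an arc $\gamma$, then $\irr(\gamma^*M) = \ord_t \gamma^* \Irr(M)_Y$.
\item[(b)] Let $\gotha$ be an ideal containing a power of $f$, let the $M_i$ be connections, and let $c$ and the $c_i$ be integers. The inequality $\sum c_i \irr_v(M_i) \leq c\,v(\gotha)$ holds for all valuations $v$ if and only if $\sum c_i \irr(\gamma^*M_i) \leq c \ord_t \gamma^*\gotha$ for all arcs $\gamma$ on $X$.
\item[(c)] Such an inequality is preserved by any substitution $\sigma$ over $k$ with $\sigma^* f \neq 0$.
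\end{enumerate}
\end{lemma}
\begin{proof}
For (a), lift $\gamma$ to a model on which $M$ is good, and pull back the decomposition. For (b), pass to a model $Y$ on which the $M_i$ are good and $\gotha$ is invertible. Each component of $Z_Y$ contains a closed point. Using monomial arcs there, we see that a divisor supported on $Z_Y$ is effective if and only if it has nonnegative order along all arcs. Now apply (a). Part (c) follows from (b), since $\sigma$ carries arcs to arcs.
\end{proof}

A divisor on a model is \emph{nef} if it has nonnegative degree on every curve in the closed fibre. The next statement appears in \cite{K3}. We include a proof because we need formula \eqref{eq:degree}.

\begin{lemma} \label{L:nef}
If $\Irr(M)$ is Cartier on $Y$, then it is nef.
\end{lemma}
\begin{proof}
We may assume that $M$ is good on $Y$. A given curve in the closed fibre lies in an integral two-dimensional closed subscheme which is not contained in $Z_Y$. Let $S$ be a resolution of this subscheme on which the inverse image of $Z$ has simple normal crossings, and let $C \subset S$ be a curve over the given one. Pulling back decompositions, we see that $M|_S$ is good at each closed point, and that its irregularity divisor $I$ is the pullback of $\Irr(M)$.

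The leading term of the product of the nonzero elements of $\Phi_{\ord_C}(M|_S)$ is well defined and Galois invariant. It is thus a nonzero rational section of $\calO(I)|_C$. At $p \in C$ choose coordinates $s,t$ adapted to the polar divisor, with $C = \{s=0\}$. Write the factors with poles as units times $s^{-a_{p,i}} t^{-b_{p,i}}$. Our section has order $\sum_i b_{p,i} - \sum_{a_{p,i}>0} b_{p,i}$ at $p$. Therefore
\begin{equation} \label{eq:degree}
I \cdot C = \sum_{p \in C}\ \sum_{i:\,a_{p,i}=0} b_{p,i} \geq 0. \qedhere
\end{equation}
\end{proof}

\section{Boundedness}
\label{sec:bounded}

In this section we show that a connection is determined up to equivalence by its behaviour on the punctured spectrum and at finitely many valuations of bounded complexity.

\subsection{Rees valuations}

\begin{defn}
A prime divisor $E$ on a model, or its valuation, is \emph{compact} if it lies over the closed point of $X$. For $L$ nef, a \emph{Rees valuation} of $L$ is a compact valuation $\ord_E$ with $L^{n-1} \cdot E > 0$. By the projection formula, this notion does not depend on the model on which $L$ is Cartier. For a closed point $p$ on any model $Y$, put
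\[
m_p(L) = L_Y(\ord_p) - L(\ord_p).
\]
\end{defn}

The following facts are standard. Parts (a) and (b) are the negativity lemma \cite[Lemma~3.39]{KM}. Part (c) is the counterpart for nef divisors of Rees's description of integral closures; compare \cite{BFJ}.

\begin{lemma} \label{L:negativity}
Let $L$ and $L'$ be nef divisors on some model, and let $Y$ be any model.
\begin{enumerate}
\item[(a)] We have $L \leq L_Y$. In particular, each $m_p(L)$ is a nonnegative integer.
\item[(b)] If $m_p(L) = 0$, then $L = L_Y$ over a neighbourhood of $p$.
\item[(c)] If $L' \leq L$ at all noncompact valuations and all Rees valuations of $L$, then $L' \leq L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work on a sufficiently high model $Y'$, with an ample divisor $H$. For rational $\epsilon > 0$, a multiple of $L+\epsilon H$ is globally generated. Given $v$, this multiple is therefore linearly equivalent to an effective divisor $D$ with $D(v) = 0 \leq D_Y(v)$. Principal divisors are Cartier on $Y$, so $(L+\epsilon H)(v) \leq (L+\epsilon H)_Y(v)$. Letting $\epsilon \to 0$ gives (a).

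The effective divisor $L_Y-L$ has nonpositive degree on curves in the connected fibre over $p$. Its support thus contains this fibre or misses it. This gives (b).

For (c), put $A = H_X-H$. Then $A$ is effective and $-A$ is ample, so the support of $A$ contains every compact divisor. Let $t$ be the maximum of $(L'-L)(\ord_E)/A(\ord_E)$ over the compact divisors $E \subset Y'$, and suppose that $t>0$. The divisor $L-L'+tA$ is effective, and its support does not contain a divisor $E$ attaining the maximum. As $L'-tA$ is ample, $L|_E$ is big and nef. So $\ord_E$ is a Rees valuation of $L$ at which $L'>L$, a contradiction.
\end{proof}

\subsection{Consequences of convexity}

\begin{lemma} \label{L:tangent}
Let $H,H'$ be connections over $k\ps{s,t}[1/st]$ which agree at $\ord_s$. Suppose that $H$ is good, and write its factors with poles as units times $s^{-a_i}t^{-b_i}$. For each integer $l \geq 0$, let $w_l$ be the monomial valuation with $w_l(s)=l$ and $w_l(t)=1$. Then
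\[
\irr_{w_l}(H') \geq \sum_{i:\,a_i>0} (la_i+b_i).
\]
\end{lemma}
\begin{proof}
By Theorem~\ref{T:criterion}, for large $j$ the connection $H'$ is good in the coordinates $s'=s/t^j$ and $t$. Its factors with a pole along $s'=0$ match those of $H$ up to terms without such a pole. Matching factors have the same leading coefficient along $s'=0$, so they are units times the same monomial. Thus for $l \geq j$ the left side exceeds the right side by a nonnegative constant. The difference is convex in $l$, so it is nonnegative for all $l \geq 0$.
\end{proof}

When the generic type comes from a sufficiently good connection, there is only one equivalence class. Statements of this kind go back to Andr\'e \cite{andre} and Mochizuki \cite{M2}.

\begin{lemma} \label{L:good unique}
Suppose that $Z = \{x_1 \cdots x_m=0\}$ and that $\End M$ is good. Then any connection $N$ with the same generic type as $M$ is equivalent to $M$.
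\end{lemma}
\begin{proof}
The function $W_M$ is Cartier on $X$, and it is the trace of both $W_N$ and $\Irr(\Hom(M,N))$. So both are at most $W_M$. By Lemma~\ref{L:G} it suffices to prove that $W_N=W_M$, and we may assume that $W_M \neq 0$.

The polar divisors of the factors of $\End M$ are totally ordered \cite[Lemma~4.3.2]{K1}. After renumbering, each factor with a pole has a pole along $x_1=0$. Substitute $x_1=s$ and $x_i=c_it$ for $i \geq 2$, with the $c_i$ algebraically independent over $k$. Then $\ord_s$ restricts to $\ord_{x_1}$, and $w_1$ restricts to $\ord_{\gothm}$. Lemma~\ref{L:tangent} gives $W_N(\ord_{\gothm}) \geq W_M(\ord_{\gothm})$. Hence $W_N=W_M$ by Lemma~\ref{L:negativity}(b).
\end{proof}

The conclusion is trivially true also when $n \leq 1$ or $Z$ is empty.

\begin{cor} \label{C:spread}
Let $X$ be any differential scheme, $M$ a connection on $(X,Z)$, and $p \in X$. Fix a chart at $p$. There is a neighbourhood $U$ of $p$ such that every connection on $(X,Z)$ which is equivalent to $M$ on the chart is equivalent to $M$ over $U$.
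\end{cor}
\begin{proof}
Choose a model $Y$ on which $\End M$ is good. Form $U$ by removing the image of each component of $Z_Y$ whose image does not contain $p$. By Remark~\ref{R:functorial}, a connection as in the statement agrees with $M$ at all remaining components. Now apply Lemma~\ref{L:good unique} on a chart at each point of $Y$ over $U$, and use Remark~\ref{R:functorial} again.
\end{proof}

\subsection{A uniform \L{}ojasiewicz inequality}
\label{subsec:loj}

\begin{hypothesis} \label{H:punctured}
Throughout \S\ref{subsec:loj}, let $\calF$ be a set of connections on $(X,Z)$, all equivalent to a fixed connection $M$ over the complement of the closed point.
\end{hypothesis}

\begin{prop} \label{P:loj}
There is an integer $c_1 > 0$ such that $W_N(v) \geq W_M(v) - c_1 v(\gothm)$ for all $N \in \calF$ and all valuations $v$.
\end{prop}
\begin{proof}
Fix a model $Y_0$ on which $\End M$ is good and $\gothm$ defines a divisor $F$. Let $c \geq 1$ be an integer bounding the coefficients of the pullback of $(W_M)_X$ to $Y_0$. For $N \in \calF \cup \{M\}$ we have $W_N \leq (W_N)_X = (W_M)_X$, so $c$ also bounds the coefficients of $(W_N)_{Y_0}$. The noncompact coefficients are those of $W_M$. Hence
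\begin{equation} \label{eq:upper}
W_N \leq (W_N)_{Y_0} \leq W_M+cF.
\end{equation}

Let $\gamma$ be an arc on $Y_0$. Choose coordinates $y_1,\dots,y_n$ at its centre with $Z_{Y_0}=\{y_1\cdots y_m=0\}$, numbered so that the integers $g_i=\ord_t \gamma^*y_i$ satisfy $g_1 \leq \dots \leq g_m$. Put
\[
\mu=\ord_t\gamma^*F, \qquad h_j=\mu+g_1+\dots+g_j.
\]
Let $j \geq 0$ be the least index for which $j=m$ or $g_{j+1}>ch_j$. Then $h_j \leq (1+c)^n\mu$. We will show that
\begin{equation} \label{eq:arc bound}
\irr(\gamma^*\End N) \geq \irr(\gamma^*\End M)-ch_j.
\end{equation}
By Lemma~\ref{L:arcs}(b), the proposition then follows with $c_1=c(1+c)^n$.

If $j=m$, the right side of \eqref{eq:arc bound} is nonpositive. Otherwise put $g=g_{j+1}$, and define a substitution $\sigma$ into $k\ps{s,t}$ by
\[
\sigma^*y_i = \begin{cases} (s/t^g)\,\gamma^*y_i & (j<i\leq m), \\ \gamma^*y_i & \text{otherwise.} \end{cases}
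\]
Then $\gamma$ is the arc $s=t^g$. A component $y_i=0$ of $F$ has $g_i \leq \mu<g$, so $\sigma^*\gothm=(t^\mu)$.

Put $H=\sigma^*\End M$ and $H'=\sigma^*\End N$. These have poles along $st=0$, and $H$ is good. The divisor $G(M,N)$ is supported over the closed point, so it is at most some multiple of $F$. By Lemmas~\ref{L:arcs}(c) and~\ref{L:G}, the connections $\sigma^*M$ and $\sigma^*N$ agree at $\ord_s$, and hence so do $H$ and $H'$.

In the notation of Lemma~\ref{L:tangent}, put $a=\sum a_i$ and $b=\sum b_i$, so that $\irr(\gamma^*\End M)=ga+b$. The factors with $a_i=0$ come from factors of $\End M$ with poles only along $y_1\cdots y_j=0$. Their $b_i$ therefore sum to at most $c(g_1+\dots+g_j)$. Put $u_l=\irr_{w_l}(H')-la$. By \eqref{eq:upper} with Lemma~\ref{L:arcs}(c), and by Lemma~\ref{L:tangent},
\[
u_0 \leq b+c\mu, \qquad u_l \geq b-c(g_1+\dots+g_j) \quad (l \geq 0).
\]
Let $p_l$ be the origin in the coordinates $s/t^{l-1}$ and $t$. Then $m_{p_l}(\Irr H')=u_{l-1}-u_l$. These nonnegative integers have sum at most $ch_j<g$, so one of them with $1 \leq l\leq g$ vanishes. By Lemma~\ref{L:negativity}(b), $\Irr(H')$ is Cartier near this point $p_l$. The arc $s=t^g$ passes through $p_l$, so
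\[
\irr(\gamma^*\End N)=(g-l+1)a+\irr_{w_{l-1}}(H')=ga+u_{l-1} \geq ga+b-ch_j. \qedhere
\]
\end{proof}

\begin{prop} \label{P:rees}
There is an integer $\nu$ such that the following hold for all $N\in\calF$.
\begin{enumerate}
\item[(a)] The sum of $v(f)$ over the Rees valuations $v$ of $W_N$ is at most $\nu$.
\item[(b)] Let $X_0=X$, and for $0 \leq i<l$ let $X_{i+1}$ be the blowup of a finite set $\Sigma_i$ of closed points of $X_i$. If a Rees valuation of $W_N$ has its centre on $X_i$ in $\Sigma_i$ for all $i<l$, then $l\leq\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
Keep $Y_0$ and $F$ as above, and let $Y$ be a model over $Y_0$ on which $L=W_N$ is Cartier. The divisor $L'=W_M-c_1F$ is nef. By Proposition~\ref{P:loj}, $\Delta=L-L'$ is effective, and it is supported on the closed fibre. On $Y$ write $\divi(f)=B+B'$, where $B$ collects the compact components. If $\Theta$ is a product of $n-2$ nef divisors, then
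\[
B\cdot\Delta\cdot\Theta=-B'\cdot\Delta\cdot\Theta\leq 0,
\]
because $B'$ and $\Delta$ have no common component. Summing over $\Theta=L^i(L')^{n-2-i}$ gives $B\cdot L^{n-1}\leq B\cdot (L')^{n-1}$. By the projection formula the right side can be computed on $Y_0$, so it does not depend on $N$. Each Rees valuation $v$ contributes at least $v(f)$ to the left side, and the other compact divisors contribute $0$. This proves (a).

For (b), let $v$ be the valuation and $p_i$ its centre on $X_i$. If $L$ were Cartier near $p_i$, it would be trivial on the divisor of $v$. So $m_{p_i}(L)\geq 1$, and
\[
0\leq L(v)\leq L_{X_l}(v)=L_X(v)-\sum_{i<l} m_{p_i}(L)\,v(\gothm_{p_i})\leq L_X(v)-l.
\]
The divisor $L_X=(W_M)_X$ is at most a fixed multiple of $\divi(f)$. So (b) follows from (a) after enlarging $\nu$.
\end{proof}

\section{Rigidity on surfaces}
\label{sec:surfaces}

This section is devoted to the local theorem in dimension $2$.

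\setcounter{theorem}{0}
\begin{theorem} \label{T:surface}
Let $X=\Spec k\ps{x,y}$. Any set $\calF$ of connections on $(X,Z)$ with the same generic type meets only finitely many equivalence classes.
\end{theorem}

\subsection{Trees of discs}

In dimension $2$, equality of generic types implies Hypothesis~\ref{H:punctured}. We may enlarge $Z$ to contain $xy=0$, and add a trivial summand of rank $1$ to every member of $\calF$. We may also make a substitution $x\mapsto x^e$, since this preserves the hypothesis and connections which become equivalent were equivalent already. By Puiseux's theorem, we may thus assume that
\[
f=x\prod_i(y-z_i), \qquad z_i\in xk\ps{x}.
\]
We call the curves $y=z_i$, and their strict transforms, the \emph{sections}.

By Proposition~\ref{P:rees}(a), every Rees valuation $v$ of every $W_N$ has $v(x)\leq\nu$. Make the substitution $x\mapsto x^{\nu!}$. By the projection formula, the new Rees valuations lie over the old ones. By Abhyankar's lemma they satisfy $v(x)=1$. We assume this from now on. Let $r$ be the common rank of the members of $\calF$, and put $e=r!$.

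\begin{defn}
A \emph{disc} is either the \emph{root} $(0,0)$, or a pair $D=(a,j)$ with $j\geq1$ and $a\in xk[x]$ of degree less than $j$. In the second case its \emph{parent} is $(a \bmod x^{j-1},j-1)$. Put
\[
u_D=(y-a)/x^j.
\]
We identify $D$ with the $x$-adic valuation of the field $K_D=k(u_D)((x))$; for the root we take $K_D=k((y))((x))$. Every valuation with $v(x)=1$ is a disc, because it is reached by blowing up smooth points of the fibre $x=0$.

A \emph{tree} is a finite nonempty set $\calT$ of discs which is closed under taking parents. It defines a model $Y_\calT$ on which $\divi(x)=\sum_{D\in\calT}C_D$. If $D$ is not the root, then $C_D$ is a projective line with coordinate $u_D$, and it meets the curve of its parent at $u_D=\infty$.
\end{defn}

Fix $j_0\geq1$ such that the $z_i$ are distinct modulo $x^{j_0}$. For $N\in\calF$, let $\calT_N$ be the smallest tree containing the discs $(z_i \bmod x^{j_0},j_0)$ and the Rees valuations of $W_N$. By Proposition~\ref{P:rees}, applied after the above reductions, the size of $\calT_N$ is bounded independently of $N$.

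\begin{lemma} \label{L:tree good}
On $Y=Y_{\calT_N}$, the function $W_N$ is Cartier and $N$ is good at every closed point.
\end{lemma}
\begin{proof}
The divisor $Z_Y$ has simple normal crossings. On a higher model, $W_N-(W_N)_Y$ is exceptional over $Y$. It has degree $0$ on all curves contracted to $Y$, since none of these is a Rees valuation. By negative definiteness it vanishes. As $N$ has a trivial summand, $N$ is a summand of $\End N$. A sum of convex functions is linear only if each of them is, so Theorem~\ref{T:criterion} applies.
\end{proof}

\begin{notation} \label{N:points}
The closed points $p$ of $Y=Y_{\calT_N}$ are of three kinds.
\begin{enumerate}
\item[(i)] An \emph{ordinary point} $u_D=c$ of $C_D$ lies on no other component of $Z_Y$. We use the coordinates $x$ and $w=u_D-c$.
\item[(ii)] At a \emph{section point}, the section $y=z_i$ meets $C_D$, where $D=(a,j)$. We use the coordinates $x$ and $w=(y-z_i)/x^j$.
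\item[(iii)] At a \emph{node}, $C_D$ meets the curve of the parent of $D$. We use the coordinates $\xi=1/u_D$ and $\eta=xu_D$. Thus $\xi\eta=x$, the curve $C_D$ is $\eta=0$, and the curve of the parent is $\xi=0$.
\end{enumerate}
Let $A_p$ be $k\ps{x^{1/e},w}$, $k\ps{x^{1/e},w^{1/e}}$ or $k\ps{\xi^{1/e},\eta^{1/e}}$, respectively. Let $\phi_{p,1},\dots,\phi_{p,r}\in A_p[1/f]$ be the factors of $N$ at $p$.

For any disc $D$ with $p\in C_D$, let $\tau=u_D-u_D(p)$, or $\tau=1/u_D$ if $u_D(p)=\infty$. Both $K_D$ and $A_p[1/f]$ expand into $k((\tau^{1/e}))((x^{1/e}))$. For a series $\phi$ in fractional powers of $x$, let $\phi^-$ be the sum of its terms of negative degree in $x$. The type of $N$ at $D$ is encoded by the polynomial
\[
P_D(T)=\prod_{\phi\in\Phi_D(N)}(T-\phi^-).
\]
By Galois invariance its coefficients lie in $k(u_D)[x^{-1}]$, or in $k((y))[x^{-1}]$ for the root. For each $p\in C_D$, expansion at $p$ gives
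\begin{equation} \label{eq:compatible}
P_D(T)=\prod_{i=1}^r(T-\phi_{p,i}^-).
\end{equation}
\end{notation}

\subsection{Slopes at the leaves}

The next lemma is where we exclude regular singularities outside $Z$. The fact about connections on the affine line used at its end is classical; compare \cite{katz}.

\begin{lemma} \label{L:leaf}
Let $D$ be a leaf of $\calT_N$ such that $C_D$ meets no section, and let $p$ be the node on $C_D$. Then some difference $\phi_{p,i}-\phi_{p,i'}$ is a unit of $A_p$ times $\xi^{-\lambda}$, with $\lambda\geq1$.
\end{lemma}
\begin{proof}
Put $H=\End N$ and $u=u_D$. The factors of $H$ at $p$ are the $\phi_{p,i}-\phi_{p,i'}$. Those without a pole along $C_D$ are power series, or units times negative powers of $\xi$. Let $\lambda\geq0$ be the largest of their pole orders in $\xi$. By the construction of $\calT_N$, the disc $D$ is a Rees valuation, so $W_N\cdot C_D>0$. All points of $C_D$ other than $p$ are ordinary, so \eqref{eq:degree} gives $\lambda>0$.

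We now construct a connection on the affine line. The ring $R=k[u]((x))$ is a Tate algebra in one variable, and hence a principal ideal domain. Since $D$ is a leaf meeting no section, $f$ is a unit in $R$. So $H$ extends to a free $R$-module $H_R$. Let $\epsilon$ be the horizontal projector of $H\otimes K_D$ onto its maximal regular summand. For each $c\in k$, the good decomposition at $u=c$ shows that $\epsilon$ is defined over $k\ps{u-c}((x))$. In a basis of $H_R$, the entries of $\epsilon$ are therefore series in $x$ whose coefficients are rational functions of $u$ with no finite poles. So they lie in $R$. Put $V=\epsilon H_R$.

As $V\otimes K_D$ is regular, it has a $k(u)\ps{x}$-lattice $\Lambda$ stable under $\del_u$ \cite[Proposition~2.2.8]{K1}. The module $V_0=V\cap\Lambda$ is finite over $k[u]\ps{x}$, and $\overline V=V_0/xV_0$ embeds in $\Lambda/x\Lambda$ and spans it. Thus $\overline V$ is a finite free $k[u]$-module with a connection.

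Extend scalars to $k((\xi^{1/e}))((x^{1/e}))$. There $V$ becomes $\bigoplus E(\psi)\otimes\calR_\psi$, where $\psi$ runs over the factors of $H$ at $p$ without a pole along $C_D$. Since $u\del_u=\eta\del_\eta-\xi\del_\xi$, logarithmic lattices in the $\calR_\psi$ give a second $\del_u$-stable lattice. Its reduction is a sum of regular connections twisted by the $E(\psi|_{\eta=0})$. As $\del_u(x)=0$, the reductions of any two $\del_u$-stable lattices have the same Jordan-H\"older constituents. So the largest slope of $\overline V$ at infinity is $\lambda$.

Suppose that $\lambda<1$. For an absolute value on $k((1/u))$ with $|u|>1$, the spectral radius of $\del_u$ on $\overline V\otimes k((1/u))$ is $|u|^{\lambda-1}<1$. A high power of $\del_u$ then takes each basis vector of $\overline V$ to a vector whose coordinates are polynomials of negative degree, that is, to $0$. Taylor's formula now gives a horizontal basis of $\overline V$. This contradicts $\lambda>0$.
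\end{proof}

\subsection{Passage to a limit}

\begin{hypothesis} \label{H:infinite}
For the rest of \S\ref{sec:surfaces}, suppose by way of contradiction that $\calF$ contains an infinite sequence of pairwise inequivalent connections. Fix a nonprincipal ultrafilter on this sequence, and let $k^*$ be the corresponding ultrapower of $k$. It is an algebraically closed extension of $k$. ``Almost all'' refers to the ultrafilter, and the \emph{limit} of a sequence in $k$ is its class in $k^*$.
\end{hypothesis}

For almost all $N$, the trees $\calT_N$ are isomorphic as abstract rooted trees, with the same incidences with the sections. Fix such isomorphisms. Taking limits of the coefficients of the polynomials $a$, we obtain a tree $\calT^*$ of discs over $k^*$.

The trees have bounded depth and $\Irr(N)\leq W_N\leq(W_N)_X$. So the $\phi_{p,i}$ have poles of bounded order along the components of $Z_Y$. By \eqref{eq:compatible}, $P_D$ has bounded degree in $x^{-1}$. If $D$ is not the root, then by \eqref{eq:compatible} again the coefficients of $P_D$ in $k(u_D)$ have no poles at ordinary points, and have poles of bounded order at the boundedly many other points. These rational functions thus have bounded degree, and the $P_D$ have a limit in $k^*(u_D)[x^{-1}][T]$.

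Each closed point $p$ of $Y_{\calT^*}$ is a limit of points of the same kind. Taking limits coefficient by coefficient in the coordinates of Notation~\ref{N:points}, we obtain $r$ series at $p$. From now on $K_D$, $C_D$, $P_D$, $A_p$ and $\phi_{p,i}$ denote the objects over $k^*$.

\begin{lemma} \label{L:limit}
The limit data have the following properties.
\begin{enumerate}
\item[(a)] The identity \eqref{eq:compatible} holds for all $p\in C_D$.
\item[(b)] For the root, $P_D$ has coefficients in $k((y))[x^{-1}]$.
\item[(c)] If $p\in C_D$ is a section point, then $D$ is defined over $k$, and the terms of $\phi_{p,i}$ of negative degree in $w$ have coefficients in $k$.
\item[(d)] The conclusion of Lemma~\ref{L:leaf} holds at each leaf of $\calT^*$ whose curve meets no section.
\end{enumerate}
\end{lemma}
\begin{proof}
Clear denominators in \eqref{eq:compatible} and compare the coefficients of a monomial in $\tau,x,T$. By the bounds on pole orders, the result is a fixed polynomial identity among finitely many of the coefficients whose limits we took. This gives (a). Parts (b) and (c) hold because the types along $x=0$ and along the sections do not depend on $N$. In (d), the indices $i,i'$ and the exponent $\lambda$ range over finite sets, and a limit of units is a unit.
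\end{proof}

We do not claim that the limit data come from a connection. Only Lemma~\ref{L:limit} will be used.

\subsection{A maximum principle}

\begin{prop} \label{P:rigid}
Every disc $D\in\calT^*$, and every polynomial $P_D$, is defined over $k$.
\end{prop}
\begin{proof}
Let $\delta$ be a $k$-linear derivation of $k^*$. Extend it to $k^*(x,y)$ by $\delta x=\delta y=0$. Extend it to each of our rings of series by letting it act on the coefficients and applying the chain rule to the coordinates. At a section point we take $\delta w=0$, as $z_i$ is defined over $k$. These extensions are compatible with the expansions of Notation~\ref{N:points}, and they extend uniquely to algebraic field extensions.

For $D=(a,j)$ we have $\delta u_D=-\delta(a)/x^j$. Put $\kappa(D)=\rho_D(\delta u_D)$. Then $x^{\kappa(D)}\delta$ preserves the elements without a pole in $x$, both in $\overline{K}_D$ and in the fields of expansions at points of $C_D$. If $D'$ is the parent of $D$, then
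\begin{equation} \label{eq:kappa}
\kappa(D')=\max\{0,\kappa(D)-1\}.
\end{equation}
Let $h\in\frac1e\ZZ$ be the maximum of all the numbers $\kappa(D)$ and $\rho_D(\delta\phi)$, for $D\in\calT^*$ and $\phi$ a root of $P_D$. We will prove that $h=0$. Suppose that $h>0$.

We first claim that
\begin{equation} \label{eq:integral}
x^h\delta\phi_{p,i}\in A_p \qquad \text{for all $p$ and $i$.}
\end{equation}
This element lies in $A_p[1/f]$. If $p\in C_D$, then by \eqref{eq:compatible} the expansion of $\phi_{p,i}$ differs from a root of $P_D$ by an element without a pole in $x$. So $x^h\delta\phi_{p,i}$ has no pole along $C_D$. It has no pole along a section by Lemma~\ref{L:limit}(c). This proves \eqref{eq:integral}.

Call $D$ \emph{active} if $\kappa(D)<h$ and $\rho_D(\delta\phi)=h$ for some root $\phi$ of $P_D$. When $\kappa(D)<h$, the reductions $g_\phi$ of the elements $x^h\delta\phi$ can be computed at any $p\in C_D$: they are the restrictions to $C_D$ of the $x^h\delta\phi_{p,i}$.

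Suppose that $D$ is active and is not the root. The coefficients of $\prod_\phi(T-g_\phi)$ are rational functions on the projective line $C_D$. By \eqref{eq:integral} they have no poles. So the $g_\phi$ are constants, and one of them is nonzero. At the node $p$ joining $D$ to its parent $D'$, some $x^h\delta\phi_{p,i}$ is therefore a unit of $A_p$. Since $\kappa(D')\leq\kappa(D)<h$, the parent is active too. But the root is not active, by Lemma~\ref{L:limit}(b). Hence no disc is active.

It follows that $\kappa(D)=h$ for some $D$. By \eqref{eq:kappa} and the maximality of $h$, this disc is a leaf. It is not defined over $k$, so $C_D$ meets no section. By Lemma~\ref{L:limit}(d), at the node $p$ on $C_D$ we have
\[
\psi=\phi_{p,i}-\phi_{p,i'}=U\xi^{-\lambda}, \qquad U\in A_p^\times,\quad \lambda\geq1.
\]
Let $\delta_0$ denote the action of $\delta$ on the coefficients of series in $\xi$ and $\eta$. Since $\delta(\xi\eta)=0$,
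\[
\delta=\delta_0+\frac{\delta\eta}{\eta}(\eta\del_\eta-\xi\del_\xi).
\]
Here $\delta\eta=x\,\delta u_D$ is a unit times $x^{1-h}$, and $h = \kappa(D) \geq 1$. So $\eta/\delta\eta$ lies in the maximal ideal of $A_p$. Consequently
\[
\delta\psi=\frac{\delta\eta}{\eta}\,\xi^{-\lambda}\,(\lambda U+\text{a nonunit of $A_p$}).
\]
This has a pole of order $h-1+\lambda\geq h$ along $\xi=0$, which is the curve of the parent $D'$ of $D$. As $\kappa(D')=h-1$, the disc $D'$ is active. This contradiction proves that $h=0$.

For $D=(a,j)$ we now have $\kappa(D)=0$. Since $a$ has degree less than $j$, this means that $\delta(a)=0$, and so $\delta u_D=0$. For a root $\phi$ of $P_D$, the series $\delta\phi$ then has only terms of negative degree in $x$, and it has no pole. So it vanishes, and $\delta P_D=0$. The proposition follows, because the elements of $k^*$ killed by all $k$-linear derivations are those of $k$.
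\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:surface}]
A sequence whose limit lies in $k$ equals that limit almost everywhere. By Proposition~\ref{P:rigid}, two distinct members $N,N'$ of our sequence therefore have the same tree $\calT$ and the same polynomials $P_D$. They agree at every prime divisor of $Y_\calT$. By Lemma~\ref{L:tree good} we have $W_N=W_{N'}$, and this divisor is the trace on $Y_\calT$ of $\Irr(\Hom(N,N'))$. Lemma~\ref{L:negativity}(a) gives $G(N,N')\leq0$. So $N$ and $N'$ are equivalent, contrary to Hypothesis~\ref{H:infinite}.
\end{proof}

\section{Simultaneous resolution of turning points}
\label{sec:main}

We now pass to arbitrary dimension, and then show that the result is sharp.

\subsection{The main local theorem}

\begin{lemma} \label{L:first blowup}
Under Hypothesis~\ref{H:local}, connections with a given generic type have only finitely many types at $\ord_\gothm$.
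\end{lemma}
\begin{proof}
Substitute $x_i=a_is+b_it$, where the $a_i,b_i$ are algebraically independent over $k$ in an algebraically closed field $k'$. The map $k\ps{x_1,\dots,x_n}\to k'\ps{s,t}$ is injective, and $\ord_{(s,t)}$ restricts to $\ord_\gothm$.

A prime ideal of height at least $2$ has a projectivized tangent cone of codimension at least $2$ in $\PP^{n-1}_k$, which the generic line misses. So it generates an $(s,t)$-primary ideal. Each branch of the pullback of $Z$ therefore maps generically to a generic point of $Z$. By Remark~\ref{R:functorial}, the pulled back connections have the same generic type. The claim follows from Theorem~\ref{T:surface}.
\end{proof}

\begin{theorem} \label{T:local}
Let $X=\Spec k\ps{x_1,\dots,x_n}$. The connections on $(X,Z)$ with a given generic type fall into finitely many equivalence classes.
\end{theorem}

Before the proof we record a consequence, in a form suited to induction.

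\begin{lemma} \label{L:open}
Assume Theorem~\ref{T:local} for all $n\leq d$. Let $X$ be any differential scheme, and let $\calF$ be a set of connections on $(X,Z)$ with finitely many generic types. Then $\calF$ has finitely many equivalence classes over some open set containing all points of codimension at most $d$.
\end{lemma}
\begin{proof}
On a chart at such a point, $\calF$ has finitely many generic types, and hence finitely many classes. Applying Corollary~\ref{C:spread} to a representative of each class, we get a neighbourhood over which $\calF$ has finitely many classes. As $X$ is noetherian, the union of these neighbourhoods is a finite union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}]
We induct on $n$. The cases where $n\leq1$ or $Z$ is empty are trivial. Let $\calF$ be the set of connections in question. By Lemma~\ref{L:open} with $d=n-1$, we may divide $\calF$ into finitely many parts and assume Hypothesis~\ref{H:punctured}. Let $\nu$ be as in Proposition~\ref{P:rees}.

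We construct models $X_i$ and finite sets $\Sigma_i\subset X_i$ of closed points, such that $\calF$ has finitely many generic types on $X_i$ and finitely many classes over $X_i\setminus\Sigma_i$. Start with $X_0=X$ and its closed point. Let $X_{i+1}$ be the blowup of $\Sigma_i$. By Lemma~\ref{L:first blowup}, applied on charts at the points of $\Sigma_i$, the set $\calF$ has finitely many generic types on $X_{i+1}$. Lemma~\ref{L:open} with $d=n-1$ then provides $\Sigma_{i+1}$. We may take $\Sigma_{i+1}$ to lie over $\Sigma_i$, since finiteness is already known elsewhere.

By Proposition~\ref{P:rees}(b), no Rees valuation of any $W_N$ with $N\in\calF$ has its centre in $\Sigma_\nu$. Suppose that $N,N'\in\calF$ are equivalent over $X_\nu\setminus\Sigma_\nu$. Then the three nef divisors
\[
W_N, \qquad W_{N'}, \qquad \Irr(\Hom(N,N'))
\]
coincide at all noncompact valuations, and at all Rees valuations of $W_N$ or $W_{N'}$. By Lemma~\ref{L:negativity}(c), the third is bounded above by each of the first two. So $G(N,N')\leq0$, and $N$ is equivalent to $N'$.
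\end{proof}

\subsection{The main global theorem}

\begin{theorem} \label{T:global}
Let $X$ be a differential scheme and $Z$ a reduced divisor on $X$. Let $\calF$ be the set of all connections on $(X,Z)$ with a given generic type.
\begin{enumerate}
\item[(a)] The set $\calF$ consists of finitely many equivalence classes.
\item[(b)] There is a model $Y$ of $X$ on which every member of $\calF$ is good.
\item[(c)] On such a model, equivalent members of $\calF$ have the same factors, modulo power series, on every chart.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Lemma~\ref{L:open} with $d=\dim X$, which is finite because it is at most the rank of $\Omega_X$. For (b), choose $Y$ on which one representative of each class is good. Equivalent connections $M,N$ satisfy $\Irr(M)=\Irr(N)$ and $W_M=W_N$, so Theorem~\ref{T:kedlaya} shows that all members of $\calF$ are good on $Y$.

For (c), note that $W_{M\oplus N}=4W_M$, so $M\oplus N$ is also good on $Y$. On a chart, a difference of two of its factors is therefore a power series as soon as it has no pole for the order valuation at the closed point. Since $M$ and $N$ have the same type there, their factors match.
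\end{proof}

\begin{remark}
In (b), any model which works for finitely many representatives works for all of $\calF$. In particular we may arrange that $\End N$ is also good on $Y$ for all $N\in\calF$. The theorem therefore holds for Mochizuki's more restrictive notion of goodness as well; see \cite[Remark~4.3.3]{K1}.
\end{remark}

Here is the resulting simultaneous form of Sabbah's conjecture.

\begin{cor} \label{C:surface}
Let $X$ be a smooth algebraic or complex analytic surface, $Z$ a normal crossings divisor, and $\calE$ a formal flat meromorphic connection along $Z$, as in \cite[Theorem~6.4.1]{K1}. Consider all such connections $\calE'$ whose completion at each point of $Z$ has the same generic type as that of $\calE$. There is one locally finite composition of point blowups of $X$ after which every $\calE'$ is good at every point.
\end{cor}
\begin{proof}
By \cite[Theorem~6.4.1]{K1}, both $\calE$ and $\End\calE$ are good outside a locally finite set of points. By Lemma~\ref{L:good unique} and Theorem~\ref{T:criterion}, every $\calE'$ is good outside the same set. At each point $p$ of this set, apply Theorem~\ref{T:global} to $\Spec\widehat\calO_{X,p}$. The resulting model is a finite composition of point blowups, which can be performed on $X$.
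\end{proof}

Smoothness of the ambient variety is not essential.

\begin{cor} \label{C:normal}
Let $X$ be a normal variety over $k$ and $U$ a smooth dense open subset. The flat bundles on $U$ of given rank, with given types at the prime divisors of $X$, fall into finitely many equivalence classes. They are all good on one modification of $X$.
\end{cor}
\begin{proof}
It suffices to show that only finitely many types occur at each valuation, for then Theorem~\ref{T:global} applies on a resolution of $X$ on which the complement of $U$ is a divisor. We may thus assume that $X$ is affine, and choose a finite surjection $g:X\to\AAA^n$. Let $Z$ be a hypersurface containing $g(X\setminus U)$ and the branch locus.

The type of $g_*N$ at a valuation $v$ is the union of the types of $N$ at the extensions of $v$, taken over all embeddings of $k(X)$ into $\overline K_v$ over $k(\AAA^n)$. As $X$ is normal and $g$ is finite, the extensions of the components of $Z$ are prime divisors of $X$. So the connections $g_*N$ on $(\AAA^n,Z)$ have the same generic type. By Theorem~\ref{T:global} they have finitely many types at each valuation, and hence so do the $N$.
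\end{proof}

\subsection{Sharpness}

In the following examples $X=\AAA^2_k$, with coordinates $x,y$.

\begin{example} \label{exa:two}
The generic type does not determine the equivalence class, nor the minimal resolution. Let $Z$ be the line $x=0$, and put
\[
\phi=\frac{y(y^2+\frac32x^3)}{x^6}, \qquad z=\frac{y^2+x^3}{x^4}.
\]
Let $M=E(\phi)\oplus E(-\phi)$. Let $N$ be the pullback by $z$ of the Airy equation $w''=\frac94zw$, whose factors at infinity are $\pm z^{3/2}$. In $k(y)((x))$ we have
\[
z^{3/2}=\frac{y^3}{x^6}+\frac{3y}{2x^3}+\frac{3}{8y}+\cdots\equiv\phi \pmod{k(y)\ps{x}}.
\]
So $M$ and $N$ have the same generic type.

Now take the monomial valuation with $v(x)=2$ and $v(y)=3$. Its divisor has the coordinate $\theta=y^2/x^3$, and
\[
\Phi_v(M)=\{\pm x^{-3/2}\theta^{1/2}(\theta+\tfrac32)\}, \qquad
\Phi_v(N)=\{\pm x^{-3/2}(\theta+1)^{3/2}\}.
\]
These differ. The point $\theta=-3/2$ is a turning point only for $M$, and the point $\theta=-1$ is a turning point only for $N$. So neither minimal resolution dominates the other.

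For $c=1,\dots,m$, the same construction applies to $c\phi$ and $c^{2/3}z$. Taking direct sums, we obtain $2^m$ equivalence classes of rank $2m$ with one generic type.
\end{example}

\begin{example} \label{exa:sharp}
Fix $m\geq2$ and let $c$ vary in $k$. The generic types of the connections $E((y+cx^{m-1})/x^m)$ differ only in the coefficient of $x^{-1}$. Any model on which such a connection is good contains the divisor of the disc $(-cx^{m-1},m)$. No model does so for all $c$. Thus the whole generic type must be fixed.

The polar divisor must also be fixed, even where the singularities are regular. Let $N_c$ be the pushforward of $E(w/x)$ along the double cover $w^2=y+cx$. It has poles along $x(y+cx)=0$, and is regular along $y+cx=0$. Its type along $x=0$ is $\{\pm y^{1/2}/x\}$. So all the $N_c$ have the same type at every prime divisor of $X$. But $\Irr(N_c)$ is the polar divisor of $(y+cx)/x^2$, which is Cartier only on models containing the divisor of the disc $(-cx,2)$. At this leaf the slope is $1/2$, which is what Lemma~\ref{L:leaf} excludes when there is no moving pole.
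\end{example}

\begin{thebibliography}{99}

\bibitem{andre}
Y. Andr\'e, Structure des connexions m\'eromorphes formelles de plusieurs variables et semi-continuit\'e de l'irr\'egularit\'e, \textit{Invent. Math.} \textbf{170} (2007), 147--198.

\bibitem{BFJ}
S. Boucksom, C. Favre, and M. Jonsson, Valuations and plurisubharmonic singularities, \textit{Publ. Res. Inst. Math. Sci.} \textbf{44} (2008), 449--494.

\bibitem{HT}
H. Hu and J.-B. Teyssier, Cohomological boundedness for flat bundles on surfaces and applications, arXiv:2204.14230.

\bibitem{katz}
N.M. Katz, On the calculation of some differential Galois groups, \textit{Invent. Math.} \textbf{87} (1987), 13--61.

\bibitem{K1}
K.S. Kedlaya, Good formal structures for flat meromorphic connections, I: Surfaces, \textit{Duke Math. J.} \textbf{154} (2010), 343--418.

\bibitem{K2}
K.S. Kedlaya, Good formal structures for flat meromorphic connections, II: Excellent schemes, \textit{J. Amer. Math. Soc.} \textbf{24} (2011), 183--229.

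\bibitem{K3}
K.S. Kedlaya, Good formal structures for flat meromorphic connections, III: Irregularity and turning loci, arXiv:1308.5259.

\bibitem{KM}
J. Koll\'ar and S. Mori, \textit{Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.

\bibitem{M1}
T. Mochizuki, Good formal structure for meromorphic flat connections on smooth projective surfaces, arXiv:0803.1346.

\bibitem{M2}
T. Mochizuki, Wild harmonic bundles and wild pure twistor $D$-modules, \textit{Ast\'erisque} \textbf{340} (2011).

\bibitem{M3}
T. Mochizuki, Algebraic integrable connections with bounded irregularity, arXiv:2603.02750.

\bibitem{PT}
M. Porta and J.-B. Teyssier, The derived moduli of Stokes data, arXiv:2504.05360.

\bibitem{sabbah}
C. Sabbah, \'Equations diff\'erentielles \`a points singuliers irr\'eguliers et ph\'enom\`ene de Stokes en dimension 2, \textit{Ast\'erisque} \textbf{263} (2000).

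\end{thebibliography}

\end{document}
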